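\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Derivations and the scalar problem]
{Derivations and the scalar problem for algebras of dihedral and
semidihedral type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In characteristic $2$, the algebras of dihedral and semidihedral type with
two simple modules depend on a scalar $c\in\{0,1\}$. We give a short proof
of the theorem of Holm and Zimmermann that the two scalars give different
derived categories. For $c=1$ every derivation acts diagonally on the socle
of the center, while for $c=0$ differentiation with respect to a loop does
not. We also separate the generalized Reynolds ideals by a single dimension
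count, and correct the original statement about these ideals when one of
the parameters is $2$.
\end{abstract}

\maketitle

\section{Introduction}

The tame blocks of finite groups belong to three families of symmetric
algebras, those of dihedral, semidihedral and quaternion type. K.~Erdmann
\cite{Erdmann} described these families by quivers and relations, and
T.~Holm \cite{Holm} sorted her lists into derived equivalence classes. For
two simple modules, the dihedral and semidihedral types are represented by
the algebras
$$D(2\mathcal B)^{k,s}(c),\qquad SD(2\mathcal B)_1^{k,s}(c),\qquad
SD(2\mathcal B)_2^{k,s}(c),$$
where $c\in\{0,1\}$ is the coefficient of a socle element in the square of
a loop $\alpha$. The scalar problem asks whether, in characteristic $2$,
the derived category determines $c$.

Holm and A.~Zimmermann approached this problem through the generalized
Reynolds ideals $T_n(A)^\perp$ of the center $Z(A)$. Their main results
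\cite[Theorems 1.1--1.3]{HZ} state that the two scalars give different
sequences of ideals, and algebras which are not derived equivalent. For the
first two families they assume that either $k,s\ne2$, or one of $k,s$ is
$2$ and the other is odd and at least $3$. For the third family, which is
defined for $s\ge2$, they assume that $k$ and $s$ are odd. The proof
computes $T_1(A)$ and $T_1(A)^\perp$ according to the parities of $k$
and~$s$.

We shall prove the following two theorems without computing these spaces,
and without distinguishing parities. Throughout, $F$ is an algebraically
closed field of characteristic~$2$. The algebras are defined in
Sections~\ref{sec-form} and~\ref{sec-second}.

\begin{theorem}\label{thm-first}
Let $k,s\ge1$. Let $A_c$, for $c\in\{0,1\}$, be the algebras
$D(2\mathcal B)^{k,s}(c)$ or the algebras $SD(2\mathcal B)_1^{k,s}(c)$.
\begin{enumerate}
\item[(a)] $A_0$ and $A_1$ are not derived equivalent.
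\item[(b)] If $k,s\ne2$, the algebras $Z(A_0)/T_1(A_0)^\perp$ and
$Z(A_1)/T_1(A_1)^\perp$ are not isomorphic. In particular the sequences of
generalized Reynolds ideals are different.
\item[(c)] If $k=2$ or $s=2$, there is an algebra isomorphism
$Z(A_1)\to Z(A_0)$ which maps $T_n(A_1)^\perp$ onto $T_n(A_0)^\perp$ for
all $n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-second}
Let $k\ge1$, $s\ge3$ and $B_c=SD(2\mathcal B)_2^{k,s}(c)$. Then $B_0$ and
$B_1$ are not derived equivalent. If $k\ne2$, the algebras
$Z(B_0)/T_1(B_0)^\perp$ and $Z(B_1)/T_1(B_1)^\perp$ are not isomorphic.
\end{theorem}

These theorems contain the main results of \cite{HZ}, with one necessary
correction. By Theorem~\ref{thm-first}(c), generalized Reynolds ideals do
\emph{not} separate $A_0$ from $A_1$ when one parameter is $2$ and the
other is odd. (In \cite[\S4.5.2]{HZ} this case is treated by exchanging
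$k$ and $s$. That also exchanges their parities, so the preceding argument
no longer applies.) The conclusion about derived equivalence remains true,
by part~(a).

The proof of (a) takes place in the three-dimensional socle of $Z(A_c)$.
For $c=1$ this space has a basis of common eigenvectors for all
derivations of the algebra. For $c=0$ the derivation
$\partial/\partial\alpha$ acts on it as a non-zero nilpotent map.

In the dihedral case, (a) goes back to M.~Kauer's work on graph algebras
\cite{Kauer,KR}. This case is also part of the theory of deformed loops in
Brauer graph algebras. M.~Antipov and A.~Zvonareva \cite{AZ} detect such
loops by maximal tori of outer automorphism groups; see \cite{CLLX} for
stable equivalences. The Hochschild cohomology of the semidihedral
families has been computed from bimodule resolutions in \cite{Gen,GZ}. The
work closest to our proof of (a) is that of R.~Taillefer \cite{Tai}, who
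separates tame symmetric algebras by computing the Lie algebra $HH^1$.
Derivations sending a loop to a unit already occur in her bases for the
local algebras. Our argument needs neither a resolution nor a computation
of $HH^1$. The invariant used for (b), the radical of
$Z(A)/T_1(A)^\perp$ modulo its square, is taken from \cite{HZ}; the saving
comes from evaluating it in the dual space. Our contribution is the proof
and the correction (c). We claim no priority for the parameter values not
covered by \cite{HZ}.

\section{Generalized Reynolds ideals and derivations}
\label{sec-invariants}

Let $A$ be a finite-dimensional symmetric $F$-algebra, and let $K(A)$ be
the span of its commutators. We recall two elementary facts, see
\cite{Ku}. A symmetrizing form induces a perfect pairing between $Z(A)$ and
$A/K(A)$. Squaring induces an additive map on $A/K(A)$. The generalized
Reynolds ideals are the orthogonal spaces $T_n(A)^\perp\subseteq Z(A)$ of
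$$T_n(A)=\{a\in A\mid a^{2^n}\in K(A)\}.$$

\begin{prop}[{\cite[Theorem 1]{Z}}]\label{prop-reynolds}
If two finite-dimensional symmetric $F$-algebras $A$ and $B$ are derived
equivalent, then some algebra isomorphism $Z(A)\to Z(B)$ maps
$T_n(A)^\perp$ onto $T_n(B)^\perp$ for all~$n$.
\end{prop}

Derivations are always $F$-linear. A derivation of $A$ preserves $Z(A)$
and $K(A)$. Its action on the center is a derived invariant. This is a
small part of B.~Keller's theorem on the Gerstenhaber bracket
\cite{Keller}, and it has a direct proof.

\begin{prop}\label{prop-derivations}
Let $A$ and $B$ be derived equivalent finite-dimensional $F$-algebras.
There is an algebra isomorphism $\varphi:Z(A)\to Z(B)$ such that, for each
derivation $D$ of $A$, some derivation $D'$ of $B$ satisfies
$D'\varphi(z)=\varphi(Dz)$ for all $z\in Z(A)$.
\end{prop}

\begin{proof}
By J.~Rickard's Morita theory \cite{R1,R2}, $B$ is the endomorphism algebra,
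in the homotopy category, of a tilting complex $(P,d)$ of projective right
$A$-modules, and sending $z$ to multiplication by $z$ on $P$ is an
isomorphism $\varphi:Z(A)\to Z(B)$.

Choose an $F$-linear map $\nabla:P\to P$ of degree $0$ with
$\nabla(ma)=\nabla(m)a+mD(a)$. On a free module one applies $D$ to the
coordinates, and on a direct summand one composes with the projection. Then
$d\nabla+\nabla d$ is an $A$-linear chain map $P\to P[1]$. As $P$ is
tilting, it equals $dh+hd$ for an $A$-linear $h$ of degree $0$. Replacing
$\nabla$ by $\nabla+h$, we may assume that $\nabla$ commutes with $d$. Now
$f\mapsto\nabla f+f\nabla$ preserves $A$-linear chain maps and
null-homotopic maps, so it induces a derivation $D'$ of $B$. It sends
multiplication by $z$ to multiplication by~$Dz$.
\end{proof}

\section{A symmetric bilinear form}
\label{sec-form}

Let $Q$ be the quiver with vertices $1$ and $2$, arrows $\beta:1\to2$ and
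$\gamma:2\to1$, a loop $\alpha$ at $1$ and a loop $\eta$ at $2$. Paths are
composed from left to right, and $e_1,e_2$ are the trivial paths. Fix
$k,s\ge1$ and put
$$u=\alpha\beta\gamma,\qquad v=\beta\gamma\alpha,\qquad
t=\gamma\alpha\beta,\qquad w=v^{k-1}\beta\gamma,\qquad
\omega_1=u^k,\qquad \omega_2=t^k.$$
Thus $\alpha w=u^k$ and $w\alpha=v^k$. For $\varepsilon,c\in\{0,1\}$ let
$A_c$ be the quotient of $FQ$ by the relations
\begin{equation}\label{eq-relations}
\gamma\beta=\beta\eta=\eta\gamma=0,\qquad u^k=v^k,\qquad \eta^s=t^k,
\qquad \alpha^2=\varepsilon w+c\,\omega_1.
\end{equation}
This is $D(2\mathcal B)^{k,s}(c)$ for $\varepsilon=0$ and
$SD(2\mathcal B)_1^{k,s}(c)$ for $\varepsilon=1$.

The relations give $\alpha^2\beta=\gamma\alpha^2=0$. It follows that every
arrow annihilates $\omega_1$ and $\omega_2$ on both sides, and that
$\alpha^3=\varepsilon\omega_1$. Hence $A_c$ is spanned by the set
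$\mathcal P$ consisting of $e_1,e_2,\omega_1,\omega_2$ and the non-trivial
proper initial subpaths of $u^k,v^k,t^k,\eta^s$. Define a linear form
$\lambda$ on $FQ$ by
$$\lambda(u^k)=\lambda(v^k)=\lambda(t^k)=\lambda(\eta^s)=1,\qquad
\lambda(\alpha^2)=c,\qquad\lambda(\alpha^3)=\varepsilon,$$
and $\lambda(p)=0$ for all other paths $p$. This gives the usual basis and
symmetrizing form (cf.\ \cite{Erdmann,HZ}), as we now check.

\begin{lemma}\label{lem-form}
The set $\mathcal P$ is a basis of $A_c$, and
$\langle a,b\rangle=\lambda(ab)$ is a symmetrizing form on~$A_c$.
\end{lemma}

\begin{proof}
The form $\lambda$ is supported on closed paths and invariant under
rotation, so $\lambda(ab)=\lambda(ba)$. The list of values shows that
$\lambda(rp)=0$ for each defining relation $r$ and each path $p$. Hence
$\lambda$ descends to $A_c$. Each $p\in\mathcal P$ has a unique complement
$p^*\in\mathcal P$ such that the path $pp^*$ is one of
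$u^k,v^k,t^k,\eta^s$, and $p^{**}=p$. For $p,q\in\mathcal P$ we have
$\lambda(pq)=\delta_{q,p^*}$, except that $\lambda(\alpha\alpha)=c$. Since
$\alpha^*=w\ne\alpha$, the Gram matrix is invertible.
\end{proof}

\section{The algebras $D(2\mathcal B)$ and $SD(2\mathcal B)_1$}
\label{sec-first}

We write $A=A_c$, $Z=Z(A)$, $J=\rad Z$ and $K=K(A)$. The sign $\equiv$
denotes congruence modulo~$K$.

\subsection{The centers and the commutator spaces}
\label{subsec-center}
Put $x=u+v+t$ and $y=\eta$. Since $uv=vu=0$, we have $x^i=u^i+v^i+t^i$
for $i\ge1$.

\begin{lemma}\label{lem-dual}
We have $w\equiv0$ and $\omega_1\equiv\omega_2$. The rows of the following
table, in which $0<i<k$ and $0<j<s$, are dual bases of $Z$ and $A/K$.
$$\begin{array}{c|cccccc}
Z & 1 & x^{k-i} & y^{s-j} & w & \omega_1 & \omega_2\\ \hline
A/K & \omega_1 & u^i & \eta^j & \alpha & e_1 & e_2
\end{array}$$
\end{lemma}

\begin{proof}
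The elements $x,y,w,\omega_1,\omega_2$ commute with the vertices and
arrows, so the first row is central. Modulo $K$, a path which is not closed
vanishes and a closed path equals its rotations. Thus
$u^m\equiv v^m\equiv t^m$ and $u^m\alpha\equiv\alpha u^m=0$ for $m\ge1$.
Likewise $v^m\beta\gamma\equiv0$ for $m\ge0$, since a rotation contains
$\gamma\beta$. This proves the two congruences, and shows that the second
row spans $A/K$. By the definition of $\lambda$, the two rows pair to the
identity matrix. As $\dim Z=\dim A/K$, both are bases.
\end{proof}

The multiplication in $Z$ is given, independently of $c$, by
$$xy=0,\qquad x^k=y^s=\omega_2,\qquad Jw=J\omega_1=J\omega_2=0.$$
Hence $J^2$ is spanned by the $x^i$ and $y^j$ with $i,j\ge2$, and
$$\soc Z=Fw\oplus F\omega_1\oplus F\omega_2.$$
Put $Z_i=Z\cap e_iAe_i$. By the first row of the table, $Z_1$ has basis
$w,\omega_1$ and $Z_2$ has basis $\eta,\ldots,\eta^s$. The second row then
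gives
\begin{equation}\label{eq-corners}
Z_1\cap K=Fw,\qquad Z_2\cap K=0.
\end{equation}

\subsection{Proof of Theorem \ref{thm-first}(a)}
\label{subsec-a}
By Proposition~\ref{prop-derivations}, the following property is invariant
under derived equivalence:
\begin{equation}\label{eq-star}
\text{if $D$ is a derivation of $A$, $z\in\soc Z$ and $D^2z=0$,
then $Dz=0$.}\tag{$*$}
\end{equation}

\subsubsection{The algebra $A_0$ does not satisfy \eqref{eq-star}}
Let $\partial$ be the derivation of $FQ$ which sends $\alpha$ to $e_1$ and
kills the vertices and the other arrows. It sends a path to the sum of all
paths obtained by deleting one letter $\alpha$. Deleting an interior
$\alpha$ from $u^k$, $v^k$, $t^k$ or $w$ creates the subpath $\gamma\beta$.
So, modulo the relations,
$$\partial(u^k)=w=\partial(v^k),\qquad \partial(t^k)=\partial(w)=0,\qquad
\partial(\alpha^2)=2\alpha=0.$$
For $c=0$, therefore, $\partial$ respects \eqref{eq-relations} and induces
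a derivation of $A_0$. It satisfies $\partial\omega_1=w\ne0$ and
$\partial^2\omega_1=0$.

\subsubsection{The algebra $A_1$ satisfies \eqref{eq-star}}
\label{subsubsec-one}
Let $D$ be any derivation of $A_1$. If $e$ is an idempotent and $z$ is
central with $ez=0$, then $0=eD(ez)=ezD(e)+eD(z)=eD(z)$. So $D$ preserves
$Z_1$ and $Z_2$, as well as $K$. We apply \eqref{eq-corners} three times.

First, $Dw\in Z_1\cap K=Fw$.

Secondly, $\alpha^2=\varepsilon w+\omega_1$ lies in $Z_1$, and
$D(\alpha^2)=\alpha D(\alpha)+D(\alpha)\alpha$ is a commutator. So
$D(\alpha^2)=aw$ with $a\in F$, and
$$a=\lambda\bigl(\alpha D(\alpha^2)\bigr)
=2\lambda\bigl(\alpha^2D(\alpha)\bigr)=0.$$

Thirdly, $\omega_2\equiv\alpha^2$ gives $D\omega_2\equiv D(\alpha^2)=0$,
so that $D\omega_2\in Z_2\cap K=0$.

Thus $w,\alpha^2,\omega_2$ is a basis of $\soc Z$ consisting of
eigenvectors of $D$, and \eqref{eq-star} follows.
\qed

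\subsection{Proof of Theorem \ref{thm-first}(b)}
\label{subsec-b}
Put $\overline Z=Z/T_1(A)^\perp$ and $S=F\omega_1+F\omega_2$. Since
$A/\rad A\cong F\times F$, we have $T_1(A)\subseteq\rad A$, and so
$S\subseteq T_1(A)^\perp$. Hence
$$\overline Z/(\rad\overline Z)^2=Z/\bigl(J^2+S+T_1(A)^\perp\bigr).$$
This space is dual to the kernel of the squaring map on
$W=(J^2+S)^\perp/K$. By Lemma~\ref{lem-dual}, $W$ has the basis
$$\alpha,\qquad\omega_1,\qquad u^{k-1}\ \text{ (if $k>1$)},\qquad
\eta^{s-1}\ \text{ (if $s>1$)}.$$
For $k,s\ne2$, each of these elements other than $\alpha$ has square zero,
while $\alpha^2\equiv c\,\omega_1$. Therefore
$$\dim\overline Z/(\rad\overline Z)^2=\dim W-c,$$
and $\dim W$ does not depend on $c$.
\qed

\subsection{Proof of Theorem \ref{thm-first}(c)}
Let $k=2$. Let $\theta:Z(A_1)\to Z(A_0)$ be the linear map which sends $x$
to $x+w$ and every other basis element of Lemma~\ref{lem-dual} to the
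element of the same name. It is an algebra isomorphism, because $Jw=0$ and
$J^2$ is spanned by basis elements other than $x$. Its transpose
$\theta^*:A_0/K(A_0)\to A_1/K(A_1)$ sends $\alpha$ to $\alpha+u$ and every
other basis element to the element of the same name.

We have $\alpha^2\equiv0$ in $A_0$ and
$(\alpha+u)^2\equiv\omega_1+\omega_1=0$ in $A_1$. The squares of the other
basis elements do not depend on $c$ and have no component along $\alpha$.
So $\theta^*$ commutes with squaring. It therefore maps $T_n(A_0)/K(A_0)$
onto $T_n(A_1)/K(A_1)$ for every $n$, and the claim follows on taking
orthogonal spaces. For $s=2$, use $y$ and $\eta$ in place of $x$ and~$u$.
\qed

\section{The algebras $SD(2\mathcal B)_2$}
\label{sec-second}

Let $k\ge1$ and $s\ge3$. The algebra $B_c=SD(2\mathcal B)_2^{k,s}(c)$ is
the quotient of $FQ$ by the relations
$$\beta\eta=u^{k-1}\alpha\beta,\quad \eta\gamma=t^{k-1}\gamma\alpha,\quad
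\gamma\beta=\eta^{s-1},\quad \beta\eta^2=\eta^2\gamma=0,\quad
\alpha^2=c\,\omega_1.$$
We keep the notation of the last two sections, now with $A=B_c$.

\subsection{The form and the centers}
\label{subsec-second-center}
The relations give in turn
$$\beta\gamma\beta=\gamma\beta\gamma=0,\qquad
\omega_1=\beta\eta\gamma=v^k,\qquad\omega_2=\eta\gamma\beta=\eta^s,$$
$$\alpha^2\beta=\gamma\alpha^2=0,\qquad
\alpha\beta\eta=\eta\gamma\alpha=0.$$
In particular $t\eta=\eta t=0$, and all arrows annihilate $\omega_1$ and
$\omega_2$. A non-zero path which properly contains $\beta\eta$,
$\eta\gamma$ or $\gamma\beta$ is therefore a rotation of
$\beta\eta\gamma$, and $\mathcal P$ spans $B_c$. Define $\lambda$ as before
with $\varepsilon=0$, but give it the value $1$ also on the three rotations
of $\beta\eta\gamma$. Then Lemma~\ref{lem-form} holds with the same proof.

In the first row of Lemma~\ref{lem-dual}, take
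$$y=\eta+u^{k-1}\alpha,$$
and replace $y^j$ by $\eta^j$ for $j\ge2$. This row is again central; the
first two defining relations say that $y$ commutes with $\beta$ and
$\gamma$. The second row again spans $B_c/K$. Indeed, now
$\beta\gamma\equiv\eta^{s-1}$, and $v^m\beta\gamma\equiv0$ for $m\ge1$
because a rotation contains $\gamma\beta\gamma$; the other congruences are
unchanged. The rows pair to the identity matrix, except that
$\langle y,\alpha\rangle=c$ when $k=1$. So both rows are bases.

The products in $Z$ satisfy $xy=xw=w^2=0$, and $x\eta^j=w\eta^j=0$ and
$y\eta^j=\eta^{j+1}$ for $j\ge2$. If $k\ge2$, then $y^2=\eta^2$ and $yw=0$.
If $k=1$, these two equations hold modulo $S$.

\subsection{Proof of Theorem \ref{thm-second}}

\subsubsection{Case $k\ne2$}
By \ref{subsec-second-center}, $J^2+S$ is spanned by $S$ and the $x^i$ and
$\eta^j$ with $i,j\ge2$. So $W$ has the same basis as in \ref{subsec-b},
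with the same squares modulo $K$, and again
$\dim\overline Z/(\rad\overline Z)^2=\dim W-c$. The two algebras
$\overline Z$ are thus not isomorphic, and by
Proposition~\ref{prop-reynolds} the algebras $B_0$ and $B_1$ are not
derived equivalent. This case contains \cite[Theorem 1.3]{HZ}.

\subsubsection{Case $k=2$}
Here $w\in K$, and $\soc Z$ and $Z_1$ have the same bases as in
\ref{subsec-center}, while $Z_2$ has basis $\eta^2,\ldots,\eta^s$. So
\eqref{eq-corners} holds, and \ref{subsubsec-one} shows that $B_1$
satisfies \eqref{eq-star}.

For $c=0$, change $\partial$ by setting $\partial\eta=t$. Modulo the
relations we get
$$\partial(\beta\eta)=\beta t=\partial(u\alpha\beta),\qquad
\partial(\eta\gamma)=t\gamma=\partial(t\gamma\alpha),$$
and $\partial$ kills $\alpha^2$, $\gamma\beta$ and all $\eta^j$ with
$j\ge2$. Hence $\partial$ induces a derivation of $B_0$. It satisfies
$\partial\omega_1=w$ and $\partial w=\beta\gamma\beta\gamma=0$, so $B_0$
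does not satisfy \eqref{eq-star}.
\qed

\end{document}
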